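\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{questionx}[theoremx]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[F-singularities of subvarieties of flag varieties]{F-singularities of subvarieties of flag varieties in positive and mixed characteristic}
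\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the non-F-rational locus of an arbitrary subvariety of a flag variety in terms of its multiple Schubert classes, and we prove the same bound for $+$-rationality in mixed characteristic. In particular, an irreducible polynomial over $\ZZ$ with square-free support defines a splinter. Over a field of characteristic $p>0$, we determine the multidegrees for which every irreducible polynomial defines an F-rational ring. We also show that multiplicity-free subvarieties are globally F-regular in codimension one, and need not be F-pure in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

We call a subvariety of a flag variety $G/P$ \emph{multiplicity-free} if all the coefficients of its class in the Schubert basis are $0$ or $1$. A basic example is the closure in $(\PP^1)^n$ of the hypersurface defined by an irreducible \emph{square-free supported} polynomial, that is, one of degree at most one in each variable. Bath, Musta\c{t}\u{a}, and Walther \cite{BMW} proved that these hypersurfaces have rational singularities in characteristic zero. Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov \cite[Theorem 2.14]{CDNS} proved that in characteristic $p>0$ they are F-rational, as is the complete intersection defined by the irreducible factors of any square-free supported polynomial. Brion \cite{Brion01,Brion03} had shown that multiplicity-free subvarieties are normal and Cohen--Macaulay, with rational singularities in characteristic zero. Recently Larson \cite[Theorem 1.2 \& Section 3.1]{Larson} proved that they are F-rational in characteristic $p>0$, which recovers the main theorem of \cite{CDNS}. These results require a base field, and they allow no coefficient larger than one.

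\begin{questionx}\label{Quest}
What does the class of an arbitrary subvariety of $G/P$ say about its singularities? Does the answer persist over $\ZZ$?
\end{questionx}

Our main theorem addresses both parts of Question~\ref{Quest}. Over a field, it confines the failure of F-rationality to the multiple part of the class, and it makes no assumption on the subvariety.

\begin{theoremx}[Theorem~\ref{ThmMain} \& Corollary~\ref{CorField}]\label{IntroMain}
Let $K$ be a field of characteristic $p>0$, and $V\subseteq (G/P)_K$ be a subvariety of class $\sum_u c_u[X_u]$. Let $W\subseteq V$ be a subvariety at whose generic point $V$ is not F-rational. Then every Schubert variety occurring in $[W]$ is contained in some $X_u$ with $c_u\geq 2$.
\end{theoremx}

Larson's theorem is the case in which no $c_u$ exceeds one. In a product of projective lines we can say more. There the Schubert varieties are indexed by the subsets $I\subseteq\{1,\ldots,n\}$, and we call two subsets \emph{adjacent} if they differ by the exchange of one element.

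\begin{theoremx}[Theorem~\ref{ThmLines} \& Corollary~\ref{CorDegrees}]\label{IntroLines}
Let $K$ be a field of characteristic $p>0$, and $V\subseteq(\PP^1_K)^n$ be a subvariety of class $\sum_I c_I[X_I]$. If there are no adjacent $I,I'$ with $c_I,c_{I'}\geq2$, then $V$ is F-rational. In particular, an irreducible polynomial of degree at most one in all variables but one defines an F-rational ring. For every other multidegree there is an irreducible polynomial that defines a non-normal ring.
\end{theoremx}

Theorems~\ref{IntroMain} and~\ref{IntroLines} also hold for rational singularities in characteristic zero (Corollary~\ref{CorChar0}). In mixed characteristic, the role of F-rationality is played by \emph{$+$-rationality} (Definition~\ref{DefPlus}). We prove Theorem~\ref{IntroMain} for equidimensional families over any $+$-rational base, and obtain the following.

\begin{theoremx}[Corollaries~\ref{CorDedekind} \& \ref{CorSplinter}]\label{IntroMixed}
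Let $D$ be an excellent Dedekind domain, and $V\subseteq (G/P)_D$ be an integral closed subscheme, flat over $D$, with multiplicity-free generic fiber. Then $V$ is $+$-rational at all points of positive residue characteristic. In particular, if $f\in\ZZ[x_1,\ldots,x_n]$ is a primitive square-free supported polynomial with irreducible factors $f_1,\ldots,f_t$, then $\ZZ[x_1,\ldots,x_n]/(f_1,\ldots,f_t)$ is a splinter.
\end{theoremx}

The induction along the $\PP^1$-fibrations of $G/B$ that we use is due to Brion. Larson combined it with a vanishing theorem for the test module. Our new ingredient is a pointwise statement on local cohomology, Lemma~\ref{LemmaKey}. It lets us follow a single bad point through the induction, and, thanks to theorems of Bhatt \cite{Bhatt20}, it holds in mixed characteristic.

The second part of the paper concerns strong F-regularity, which is what the argument of \cite{CDNS} gives for hypersurfaces. Larson \cite[Example 2.11]{Larson} observed, using cones over wonderful varieties, that multiplicity-free subvarieties need not be F-pure. We find the codimension in which the failure begins.

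\begin{theoremx}[Theorem~\ref{ThmCone}, Corollary~\ref{CorDivisor} \& Theorem~\ref{ThmExample}]\label{IntroCone}
Let $K$ be an algebraically closed field of characteristic $p>0$. The multigraded section rings of a multiplicity-free subvariety $V\subseteq(G/P)_K$ are F-rational. If $V$ has codimension one, then $V$ is globally F-regular. For every $p$ there is a multiplicity-free subvariety of codimension two in $(\PP^1_K)^9$ which is not F-pure.
\end{theoremx}

For multicones over subvarieties of $(\PP^1)^n$, the first assertion is due to Larson \cite[Proposition 2.6]{Larson}. Knutson had proved that multiplicity-free divisors are compatibly Frobenius split; see the introduction of \cite{HT}.

\section{F-rationality of subvarieties of flag varieties}

\begin{notation}
Let $G$ be a split, simply connected, semisimple group over $\ZZ$, with a Borel subgroup $B$ and a parabolic subgroup $P\supseteq B$. We write $(G/P)_S$ for the base change of $G/P$ to $S$. A \emph{subvariety} is an integral closed subscheme of a variety over a field $K$. The Chow group of $(G/P)_K$ is free on the classes of the Schubert varieties $X_u$, whose index set and inclusions do not depend on $K$. For a subvariety $V$ we write $[V]=\sum_u c_u(V)[X_u]$, and we say that $X_u$ \emph{occurs} in $[V]$ if $c_u(V)\neq0$.
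\end{notation}

\subsection{Schubert coefficients as degrees}
In this subsection $P=B$. Then $u$ ranges over the Weyl group, $\dim X_u=\ell(u)$, and $X_w\subseteq X_u$ if and only if $w\leq u$ in the Bruhat order. Let $w_0$ be the longest element. A simple reflection $\sigma_i$ gives a minimal parabolic subgroup $P_i$ and a Zariski locally trivial $\PP^1$-bundle $\pi_i\colon G/B\to G/P_i$. The operator $\partial_i=\pi_i^*\pi_{i*}$ sends $[X_u]$ to $[X_{u\sigma_i}]$ if $u\sigma_i>u$, and to zero otherwise.

For an integral closed subscheme $V\subseteq(G/B)_S$, let $V^{(i)}=\pi_i^{-1}(\pi_i(V))$, which is again integral. If $V^{(i)}\neq V$, we say that $\sigma_i$ \emph{raises} $V$. In this case $V\to\pi_i(V)$ is generically finite, and we denote its degree by $\delta_i(V)$. Over a field, $\partial_i[V]=\delta_i(V)[V^{(i)}]$ if $\sigma_i$ raises $V$, and $\partial_i[V]=0$ otherwise. The next lemma is a form of the computation in \cite[Lemma 1]{Brion03}.

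\begin{lemma}\label{LemmaDegrees}
Let $V\subseteq(G/B)_K$ be a subvariety of codimension $k$. Given $i_1,\ldots,i_k$, let $v=\sigma_{i_1}\cdots\sigma_{i_k}$, $u=w_0v^{-1}$, $V_0=V$, and $V_j=V_{j-1}^{(i_j)}$. Then $c_u(V)\neq0$ if and only if $\sigma_{i_j}$ raises $V_{j-1}$ for every $j$. In this case the word for $v$ is reduced, $V_k=(G/B)_K$, and $c_u(V)=\prod_j\delta_{i_j}(V_{j-1})$.
\end{lemma}

\begin{proof}
If $\ell(u')=\dim V$, then $\partial_{i_k}\cdots\partial_{i_1}[X_{u'}]$ equals $[G/B]$ when $u'v=w_0$, and is zero otherwise. Hence $\partial_{i_k}\cdots\partial_{i_1}[V]=c_u(V)[G/B]$. The same class equals $\prod_j\delta_{i_j}(V_{j-1})\cdot[V_k]$ if every step raises, and is zero otherwise. Finally, $c_u(V)\neq0$ forces $\ell(u)=\dim V$, that is, $\ell(v)=k$.
\end{proof}

\subsection{Positive and mixed characteristic methods}
For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field. This construction commutes with localization, so on an integral scheme $Z$ it defines a quasi-coherent sheaf $\cO_Z^+$.

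\begin{definition}[cf.\ \cite{MS,BMP}]\label{DefPlus}
An excellent local domain $(A,\m)$ of dimension $d$ is \emph{$+$-rational} if it is Cohen--Macaulay and $H^d_\m(A)\to H^d_\m(A^+)$ is injective.
\end{definition}

\begin{lemma}\label{LemmaBasic}
Let $(A,\m)$ be an excellent local domain.
\begin{enumerate}
\item $A$ is $+$-rational if and only if it is Cohen--Macaulay and $IA^+\cap A=I$ for every ideal $I$ generated by part of a system of parameters.
\item If $A$ is $+$-rational, then it is normal and its localizations are $+$-rational.
\item If $A\to A'$ is a flat local map to a $+$-rational domain with maximal ideal $\m A'$, then $A$ is $+$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a system of parameters $x_1,\ldots,x_d$, the map on top local cohomology is the direct limit of the maps $A/(x_1^t,\ldots,x_d^t)\to A^+/(x_1^t,\ldots,x_d^t)A^+$. When $A$ is Cohen--Macaulay, the sources embed in $H^d_\m(A)$. This gives the equivalence for full systems of parameters. The case of partial systems follows because $(x_1,\ldots,x_h)=\bigcap_t(x_1,\ldots,x_h,x_{h+1}^t,\ldots,x_d^t)$.

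(2) If $a/b$ is integral over $A$, then $a\in bA^+\cap A=bA$. Given a prime $\q$ of height $h$, choose $x_1,\ldots,x_h\in\q$ that are part of a system of parameters of $A$. The ideals $(x_1^t,\ldots,x_h^t)$ are contracted from $A^+$, and this persists after localizing at $\q$. Now take the direct limit over $t$.

(3) The ring $A$ is Cohen--Macaulay of dimension $d=\dim A'$. The composition of injections $H^d_\m(A)\to H^d_\m(A')\to H^d_\m(A'^+)$ factors through $H^d_\m(A^+)$.
\end{proof}

\begin{remark}\label{RemarkSmith}
In characteristic $p>0$, the tight closure of a parameter ideal $I$ of an excellent local domain $A$ is $IA^+\cap A$ \cite[Theorem 5.1]{Smith94}, and excellent F-rational rings are Cohen--Macaulay \cite[Proposition 0.10]{Velez}. Thus $A$ is $+$-rational if and only if it is F-rational.
\end{remark}

We need the following vanishing results.

\begin{theorem}[\cite{HH92,Bhatt12,Bhatt20}]\label{ThmBhatt}
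Let $(A,\m)$ be an excellent local domain of residue characteristic $p>0$.
\begin{enumerate}
\item $H^i_\m(A^+)=0$ for $i<\dim A$.
\item If $Z$ is an integral scheme which is proper and birational over $\Spec A$, then $H^0(Z,\cO_Z^+)=A^+$, and $p$ acts bijectively on $H^i(Z,\cO_Z^+)$ for $i>0$.
\end{enumerate}
\end{theorem}

In characteristic $p$, part (1) is the main theorem of \cite{HH92}, and the vanishing of $H^i(Z,\cO_Z^+)$ for $i>0$ follows from \cite[Theorem 1.5]{Bhatt12}. In mixed characteristic, part (1) is \cite[Theorems 1.1 \& 5.1]{Bhatt20}. Passing to the limit over finite covers in \cite[Theorem 3.1]{Bhatt20} gives $R\Gamma(Z,\cO_Z^+/p)=A^+/p$, which yields (2).

\begin{lemma}\label{LemmaPoly}
Let $(A,\m)$ be an excellent local domain of residue characteristic $p>0$, and $\q$ be a prime of $A[t_1,\ldots,t_N]$ lying over $\m$. Then $A$ is $+$-rational if and only if $A[t_1,\ldots,t_N]_\q$ is.
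\end{lemma}

\begin{proof}
We may assume that $N=1$. If $A[t]_\q$ is $+$-rational, then so are $A[t]_{\m A[t]}$ and $A$, by Lemma~\ref{LemmaBasic}.

Conversely, let $A$ be $+$-rational of dimension $d$. We first treat $R=A[t]_\n$ with $\n=(\m,t)$, by the usual deformation argument (cf.\ \cite[Proposition 3.4]{MS}). The ring $R$ is Cohen--Macaulay and $H^d_\n(R^+)=0$. Hence $H^d_\m(A)$ is the kernel of $t$ on $H^{d+1}_\n(R)$, and $H^d_\n(R^+/tR^+)$ is the kernel of $t$ on $H^{d+1}_\n(R^+)$. The map between these kernels is injective, because $A\to A^+$ factors through $R^+/tR^+$. Every nonzero submodule of $H^{d+1}_\n(R)$ meets the kernel of $t$, so $R$ is $+$-rational.

Applying this twice, we see that $A[x,y]_{(\m,x,y)}$ is $+$-rational. For a general $\q$, write $A[x,y,y^{-1}]=A[t,y,y^{-1}]$ with $t=x/y$, and let $Q=\q A[t,y,y^{-1}]\cap A[x,y]$. This is a homogeneous prime contained in $(\m,x,y)$, so $A[x,y]_Q$ is $+$-rational. Now apply Lemma~\ref{LemmaBasic}(3) to $A[t]_\q\to A[x,y]_Q$.
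\end{proof}

The following lemma is the key step. It can be seen as a local counterpart of the pushforward arguments in \cite[Section 3]{Brion03} and \cite[Section 3]{Larson}.

\begin{lemma}\label{LemmaKey}
Let $(A,\m)$ be a $+$-rational local domain of residue characteristic $p>0$. Let $Z\subseteq\PP^1_A$ be an integral closed subscheme that is birational over $\Spec A$. Let $E$ be the closed fiber of $\PP^1_A$, and $\eta$ be its generic point.
\begin{enumerate}
\item If $\eta\notin Z$, then $Z\cong\Spec A$.
\item If $\eta\in Z$ and $\cO_{Z,\eta}$ is $+$-rational, then $\cO_{Z,z}$ is $+$-rational for every $z\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $Z$ is proper over $A$ with finite closed fiber. It is therefore finite and birational over the normal ring $A$, and the claim follows.

For (2), let $d=\dim A$. By the dimension formula, $\dim\cO_{Z,\eta}=d-1$, and $\dim\cO_{Z,z}=d$ for every closed point $z\in E$. We have $H^0(Z,\cO_Z)=A$ by normality. Since $\PP^1_A$ is covered by two affine open sets, $H^1(Z,\cO_Z)$ is a quotient of $H^1(\PP^1_A,\cO)=0$, and there is no higher cohomology. For a quasi-coherent sheaf $\cF$ on $Z$ there is a spectral sequence $H^a_\m(H^b(Z,\cF))\Rightarrow H^{a+b}_E(Z,\cF)$. A module on which $p\in\m$ acts bijectively has no local cohomology. Thus Theorem~\ref{ThmBhatt}(2) gives
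\begin{equation}\label{EqSupport}
H^i_E(Z,\cO_Z)=H^i_\m(A)\quad\text{and}\quad H^i_E(Z,\cO_Z^+)=H^i_\m(A^+)\quad\text{for all } i.
\end{equation}

A finite set $\Sigma$ of closed points of $E$ gives a long exact sequence relating $H^i_\Sigma(Z,\cF)$, $H^i_E(Z,\cF)$, and $H^i_{E\smallsetminus\Sigma}(Z\smallsetminus\Sigma,\cF)$. By excision, the direct limit over $\Sigma$ of the last group is $H^i_\eta(\cF_\eta)$. We obtain exact sequences, natural in $\cF$,
\begin{equation}\label{EqCousin}
H^{i-1}_E(Z,\cF)\to H^{i-1}_\eta(\cF_\eta)\to\bigoplus_zH^i_z(\cF_z)\to H^i_E(Z,\cF),
\end{equation}
where $z$ ranges over the closed points of $E$.

Take $\cF=\cO_Z$ and $i<d$. The second and fourth terms of \eqref{EqCousin} vanish, because $\cO_{Z,\eta}$ and $A$ are Cohen--Macaulay. Hence every $\cO_{Z,z}$ is Cohen--Macaulay.

Now take $i=d$. By \eqref{EqSupport} and Theorem~\ref{ThmBhatt}(1), we have a commutative diagram with exact rows
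\[
\begin{CD}
0 @>>> H^{d-1}_\eta(\cO_{Z,\eta}) @>>> \bigoplus_z H^d_z(\cO_{Z,z}) @>>> H^d_\m(A)\\
@. @VVV @VVV @VVV\\
0 @>>> H^{d-1}_\eta(\cO_{Z,\eta}^+) @>>> \bigoplus_z H^d_z(\cO_{Z,z}^+) @>>> H^d_\m(A^+).
\end{CD}
\]
The outer vertical maps are injective by assumption, so the middle one is injective as well.
\end{proof}

\subsection{Main results}
We can now prove the main theorem.

\begin{theorem}\label{ThmMain}
Let $S$ be an excellent integral scheme with function field $K$, and $V\subseteq(G/P)_S$ be an integral closed subscheme that dominates $S$. Let $z\in V$ be a point over $s\in S$, and $W$ be the closure of $z$ in $(G/P)_{\kappa(s)}$. Assume that
\begin{enumerate}
\item $\kappa(s)$ has characteristic $p>0$, the ring $\cO_{S,s}$ is $+$-rational, and $\dim V_s=\dim V_K$;
\item some $X_w$ occurring in $[W]$ satisfies $c_u(V_K)\leq1$ for all $X_u\supseteq X_w$.
\end{enumerate}
Then $\cO_{V,z}$ is $+$-rational.
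\end{theorem}

\begin{proof}
The map $G/B\to G/P$ is Zariski locally trivial, and its fiber is covered by affine spaces. The preimage of a Schubert variety is a Schubert variety. Replacing $V$ by its preimage and $z$ by the generic point of the fiber over it preserves the assumptions, and by Lemma~\ref{LemmaPoly} it does not affect the conclusion. So we may assume that $P=B$.

We call a point of an integral scheme \emph{bad} if its local ring is not $+$-rational. Suppose that $z$ is a bad point of $V$. Choose a reduced word $w^{-1}w_0=\sigma_{i_1}\cdots\sigma_{i_k}$. Let $z_0=z$, and let $z_j$ be the generic point of the fiber of $\pi_{i_j}$ through $z_{j-1}$. By Lemma~\ref{LemmaDegrees} applied to $W$, the point $z_k$ is the generic point of $(G/B)_{\kappa(s)}$. We define integral closed subschemes $V_j\ni z_j$ by setting $V_0=V$ and
\[
V_j=\begin{cases}V_{j-1}&\text{if $z_j$ is a bad point of $V_{j-1}$,}\\ V_{j-1}^{(i_j)}&\text{otherwise.}\end{cases}
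\]
Let $J=\{j\mid V_j\neq V_{j-1}\}$.

We first show that $\delta_{i_j}(V_{j-1})=1$ for all $j\in J$. At a step $j\in J$, the dimension of the generic fiber over $S$ grows by exactly one, and the dimension of the fiber over $s$ grows by at most one. Hence $\dim(V_k)_s\leq\dim(V_k)_K$ by (1). Since $z_k\in V_k$, it follows that $V_k=(G/B)_S$. Let $v$ be the product, in order, of the $\sigma_{i_j}$ with $j\in J$, and let $u=w_0v^{-1}$. Lemma~\ref{LemmaDegrees} applied to $V_K$ gives
\[
c_u(V_K)=\prod_{j\in J}\delta_{i_j}(V_{j-1}).
\]
As $v$ is given by a subword of a reduced word for $w^{-1}w_0$, we have $v\leq w^{-1}w_0$, and so $u\geq w$. By (2), all the factors are equal to one.

We now show by induction on $j$ that $z_j$ is a bad point of $V_j$. This is clear if $z_j$ is a bad point of $V_{j-1}$, so assume that it is not. Let $Y=\pi_{i_j}(V_{j-1})$ and $y=\pi_{i_j}(z_{j-1})$. We claim that $y$ is a bad point of $Y$. If $j\notin J$, then $V_{j-1}$ is a $\PP^1$-bundle over $Y$, and the claim follows from Lemma~\ref{LemmaPoly} because $z_{j-1}$ is bad. If $j\in J$, then
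\[
Z=V_{j-1}\times_Y\Spec\cO_{Y,y}\subseteq\PP^1_{\cO_{Y,y}}
\]
is birational over $\Spec\cO_{Y,y}$. The generic point of the closed fiber of $\PP^1_{\cO_{Y,y}}$ is $z_j$, and it either lies outside $Z$ or has a $+$-rational local ring in $Z$. If $\cO_{Y,y}$ were $+$-rational, then $z_{j-1}$ would not be bad, by Lemma~\ref{LemmaKey}. This proves the claim. Since $V_j$ is a $\PP^1$-bundle over $Y$, Lemma~\ref{LemmaPoly} shows that $z_j$ is a bad point of $V_j$.

We conclude that $z_k$ is a bad point of $(G/B)_S$. Its local ring is a localization of a polynomial ring over $\cO_{S,s}$, so this contradicts (1) and Lemma~\ref{LemmaPoly}.
\end{proof}

Taking $S=\Spec K$ and using Remark~\ref{RemarkSmith}, we obtain Theorem~\ref{IntroMain}.

\begin{corollary}\label{CorField}
Let $K$ be a field of characteristic $p>0$, and $W\subseteq V\subseteq(G/P)_K$ be subvarieties. If $V$ is not F-rational at the generic point of $W$, then every Schubert variety occurring in $[W]$ is contained in some $X_u$ with $c_u(V)\geq2$.
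\end{corollary}

\begin{corollary}\label{CorDedekind}
Let $D$ be a field or an excellent Dedekind domain, and $V\subseteq(G/P)_D$ be an integral closed subscheme, flat over $D$, with multiplicity-free generic fiber. Then $\cO_{V,z}$ is $+$-rational for every point $z$ of positive residue characteristic.
\end{corollary}

\begin{proof}
Fields and excellent discrete valuation rings are $+$-rational by Lemma~\ref{LemmaBasic}(1), and the fiber dimension is constant by flatness. Condition (2) of Theorem~\ref{ThmMain} holds for any $X_w$ occurring in $[W]$, and there is one because $[W]\neq0$.
\end{proof}

\begin{remark}
The special fibers in Corollary~\ref{CorDedekind} may be reducible. The assumption on $\dim V_s$ in Theorem~\ref{ThmMain} cannot be dropped: over $S=\Spec K[a,b]$, the subscheme of $\PP^1_S$ defined by $a^2x+b^2y$ has a rational point as its generic fiber, and it is not normal.
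\end{remark}

We now specialize to $G/P=(\PP^1)^n$. The Schubert variety $X_I$, for $I\subseteq\{1,\ldots,n\}$, is the product of the factors indexed by $I$ with a point. If $|I|=\dim V$, then $c_I(V)$ is the degree of the projection $V\to(\PP^1)^I$, taken to be zero if the projection is not dominant. For the closure of the hypersurface defined by an irreducible polynomial $f$, the coefficient indexed by the complement of $\{i\}$ is $\deg_{x_i}(f)$.

A Noetherian domain is a \emph{splinter} if it is a direct summand of each of its module-finite extensions. When $D$ is a field, the next result is the F-rationality statement of \cite[Theorem 2.14]{CDNS}. It also applies to $\ZZ$, to $\ZZ_p$, and to $K[x_0]$ for a field $K$ of positive characteristic.

\begin{corollary}\label{CorSplinter}
Let $D$ be an excellent principal ideal domain whose maximal ideals have positive residue characteristic. Let $f\in D[x_1,\ldots,x_n]$ be a primitive square-free supported polynomial with irreducible factors $f_1,\ldots,f_t$. Then $R=D[x_1,\ldots,x_n]/(f_1,\ldots,f_t)$ is a splinter. If $D$ has positive characteristic, then $R$ is F-rational.
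\end{corollary}

\begin{proof}
The $f_i$ are primitive. They are square-free supported, involve disjoint sets of variables, and remain irreducible over every extension of the fraction field of $D$ \cite[Lemma 2.4 \& Corollary 2.8]{CDNS}. Thus $R$ is a tensor product of flat $D$-algebras with geometrically integral generic fibers. Hence it is a domain, flat over $D$, and it is a complete intersection. The generic fiber of the closure of $\Spec R$ in $(\PP^1_D)^n$ is a product of multiplicity-free subvarieties, so it is multiplicity-free. By Corollary~\ref{CorDedekind}, $R_\q$ is $+$-rational whenever $\q$ has positive residue characteristic. This proves the last assertion.

The splitting of a finite extension $R\subseteq R'$ can be checked locally, and we may assume that $R'$ is a domain. Let $\q$ have positive residue characteristic and height $d$. As $R_\q$ is Gorenstein, $H=H^d_\q(R_\q)$ is the injective hull of the residue field. The map $H\to H\otimes_RR'$ is injective by $+$-rationality, so $R_\q\to R'_\q$ splits. If $\q$ has residue characteristic zero, then it lies on the generic fiber, which is normal by Brion's theorem (see \cite[Proposition 1.1]{Larson}). In this case the normalized trace gives a splitting.
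\end{proof}

Over a field, Lemma~\ref{LemmaKey} allows some coefficients to be arbitrarily large without any loss of F-rationality.

\begin{theorem}\label{ThmLines}
Let $K$ be a field of characteristic $p>0$, and $V\subseteq(\PP^1_K)^n$ be a subvariety. If there are no adjacent $I,I'$ with $c_I(V),c_{I'}(V)\geq2$, then $V$ is F-rational.
\end{theorem}

\begin{proof}
We use induction on $n$, for all fields at once. If $\dim V=0$, then $V$ is the spectrum of a field, so assume that $\dim V>0$. Here $\pi_i$ is the projection that forgets the $i$th factor.

Suppose that only one $X_I$ occurs in $[V]$, and let $i\in I$. Then $\pi_{i*}[V]=0$, so $V=\pi_i(V)\times\PP^1$. Only one Schubert variety occurs in $[\pi_i(V)]$, and we are done by induction and Lemma~\ref{LemmaPoly}.

Otherwise, note that the sets $I$ with $c_I(V)\neq0$ index the transcendence bases of $K(V)$ that consist of coordinates. By the exchange property, two of them, say $I$ and $I'$, are adjacent. By assumption we may take $c_{I'}(V)=1$. Let $i\in I\smallsetminus I'$ and $Y=\pi_i(V)$. The birational map $V\to(\PP^1)^{I'}$ factors through $Y$, so $V\to Y$ is birational. Let $V'\subseteq(\PP^1_{K(x_i)})^{n-1}$ be the generic fiber of the dominant map $x_i\colon V\to\PP^1$. For every $J$ not containing $i$, we have
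\[
c_J(Y)=c_J(V)\quad\text{and}\quad c_J(V')=c_{J\cup\{i\}}(V).
\]
Hence $Y$ and $V'$ satisfy the assumption, and they are F-rational by induction.

Let $z\in V$, and let $\eta$ be the generic point of the fiber of $\pi_i$ through $z$. If $\eta\in V$, then $\eta$ lies over the generic point of the $i$th factor, so $\cO_{V,\eta}=\cO_{V',\eta}$ is F-rational. Whether or not $\eta\in V$, Lemma~\ref{LemmaKey} applied over $\cO_{Y,\pi_i(z)}$ shows that $\cO_{V,z}$ is F-rational.
\end{proof}

For hypersurfaces, this criterion is the best possible one in terms of the class.

\begin{corollary}\label{CorDegrees}
Let $K$ be a field of characteristic $p>0$, and $d_1,\ldots,d_n\in\NN$. The following are equivalent:
\begin{enumerate}
\item $K[x_1,\ldots,x_n]/(f)$ is F-rational for every irreducible $f$ with $\deg_{x_i}(f)=d_i$ for all $i$;
\item $K[x_1,\ldots,x_n]/(f)$ is normal for every such $f$;
\item at most one $d_i$ is larger than one.
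\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{ThmLines} shows that (3) implies (1), and (1) implies (2). Suppose that $d_1,d_2\geq2$, and let
\[
f=x_1^{d_1}h+x_2^{d_2},\quad\text{where}\quad h=1+x_2x_3^{d_3}\cdots x_n^{d_n}.
\]
The polynomial $h$ is irreducible and does not divide $x_2^{d_2}$. By Eisenstein's criterion in the variable $x_1^{-1}$, the polynomial $f$ is irreducible. It has the required degrees and lies in $(x_1,x_2)^2$, so the hypersurface is singular in codimension one.
\end{proof}

\begin{remark}
Theorem~\ref{ThmLines} is special to products of projective lines over a field. A single multiple Schubert class is enough to lose normality for a nodal cubic in $\PP^2$, and for the subscheme $x^2=p^3$ of $\PP^1_{\ZZ_p}$. Except in the case of Corollary~\ref{CorDegrees}, we do not determine exactly which classes force F-rationality.
\end{remark}

We close the section with the characteristic zero versions of these results.

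\begin{corollary}\label{CorChar0}
Over a field of characteristic zero, Corollary~\ref{CorField}, Theorem~\ref{ThmLines}, and Corollary~\ref{CorDegrees} hold with rational singularities in place of F-rationality.
\end{corollary}

\begin{proof}
It suffices to prove Lemmas~\ref{LemmaPoly} and~\ref{LemmaKey} for rational singularities, when $A$ is essentially of finite type over a field of characteristic zero. The first is standard. For the second, let $g\colon Z'\to Z$ be a resolution, and replace $\cO_Z^+$ by the complex $\mathcal{K}=Rg_*\cO_{Z'}$. By Kempf's criterion and local duality, a local ring $\cO_{Z,y}$ of dimension $e$ has rational singularities if and only if it is Cohen--Macaulay and $H^e_y(\cO_{Z,y})\to H^e_y(\mathcal{K}_y)$ is injective. As $Z'$ is also a resolution of $\Spec A$, we have $R\Gamma(Z,\mathcal{K})=A$, and so $H^i_E(Z,\mathcal{K})=H^i_\m(A)$. The sequence \eqref{EqCousin} holds for $\mathcal{K}$, and the same diagram completes the proof.
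\end{proof}

\section{Strong F-regularity of multiplicity-free subvarieties}

In this section $K$ is an algebraically closed field of characteristic $p>0$, and all varieties are over $K$. We first collect the facts that we need.

\begin{theorem}[{\cite[Theorem 1 \& Section 4]{Brion03}}]\label{ThmBrion}
Let $V\subseteq G/P$ be a multiplicity-free subvariety of dimension $d$. There is a flat family of subschemes of $G/P$ over a smooth connected curve $C$ such that one fiber is a reduced union $V_0$ of Schubert varieties and the other closed fibers are translates of $V$. Let $M$ be a line bundle on $G/P$.
\begin{enumerate}
\item If $M$ is globally generated, then $H^0(G/P,M)\to H^0(V,M)$ is surjective and $H^i(V,M)=0$ for $i>0$.
\item If $M$ is ample, then $H^i(V,M^{-1})=H^i(V_0,M^{-1})=0$ for $i<d$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{RemarkTrace}
Let $R$ be a Cohen--Macaulay domain of finite type over $K$, and $T^e\colon F^e_*\omega_R\to\omega_R$ be the trace of Frobenius. If $R$ is F-rational and $0\neq c\in R$, then $T^e(F^e_*(c\,\omega_R))=\omega_R$ for $e\gg0$. Conversely, if this holds for all powers of one element $c\neq0$ such that $R_c$ is regular, then $R$ is F-rational. These are the Matlis duals of the usual criteria on top local cohomology \cite{Velez}; the converse uses that a power of $c$ is a test element \cite[Theorem 3.4]{HH89}.
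\end{remark}

\begin{lemma}\label{LemmaTrace}
Let $V\subseteq G/P$ be multiplicity-free, and $M$ be an ample line bundle on $G/P$. Then the trace map $H^0(V,\omega_V\otimes M^p)\to H^0(V,\omega_V\otimes M)$ is surjective.
\end{lemma}

\begin{proof}
By Serre duality, we must show that Frobenius $H^d(V,M^{-1})\to H^d(V,M^{-p})$ is injective. Let $\varphi$ be the family of Theorem~\ref{ThmBrion}. By part (2) of that theorem, the sheaves $R^d\varphi_*M^{-1}$ and $R^d\varphi_*M^{-p}$ are locally free and commute with base change. Frobenius gives a map of vector bundles $F_C^*R^d\varphi_*M^{-1}\to R^d\varphi_*M^{-p}$. It is injective at the point corresponding to $V_0$, because reduced unions of Schubert varieties are Frobenius split \cite[Proposition 1.2.1 \& Theorem 2.2.5]{BK}. It is therefore injective at a general point, where the fiber is a translate of $V$.
\end{proof}

Given line bundles $L_1,\ldots,L_r$ and $a\in\ZZ^r$, we write $L^a=\bigotimes_iL_i^{a_i}$. We let $\one=(1,\ldots,1)$, and we compare vectors componentwise.

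\begin{theorem}\label{ThmCone}
Let $V\subseteq G/P$ be multiplicity-free, and $L_1,\ldots,L_r$ be globally generated line bundles on $G/P$ such that $L^\one$ is ample. Then $R=\bigoplus_{a\geq0}H^0(V,L^a)$ is F-rational, and $\omega_R=\bigoplus_{a\geq\one}H^0(V,\omega_V\otimes L^a)$.
\end{theorem}

\begin{proof}
The variety $V$ is F-rational by Corollary~\ref{CorField}. Let $N=\Spec_V\bigoplus_{a\geq0}L^a$, a vector bundle over $V$. Since the $L_i$ are globally generated, $N$ is closed in the product of $V$ with an affine space. Thus $R=H^0(N,\cO_N)$ is finitely generated and $\rho\colon N\to\Spec R$ is proper. Choose a nonzero section $c_0$ of a positive power of $L^\one$ whose nonvanishing locus in $V$ is smooth and affine. Then $\Spec R_{c_0}$ is a torus bundle over this locus, and $\rho$ is an isomorphism over it. In particular, $\rho$ is birational and $R_{c_0}$ is regular.

The direct image of $\omega_N$ on $V$ is $\bigoplus_{a\geq\one}\omega_V\otimes L^a$, and $L^a$ is ample for $a\geq\one$. By Theorem~\ref{ThmBrion} and Serre duality, neither $\cO_N$ nor $\omega_N$ has higher cohomology. Grothendieck duality for $\rho$ shows that $R$ is Cohen--Macaulay with $\omega_R=H^0(N,\omega_N)$, which is the stated module. The map $T^e$ sends the component of degree $p^ea$ to the component of degree $a$ by the trace map of $V$.

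Let $c$ be a power of $c_0$, of degree $b$, and fix $a\geq\one$. By Remark~\ref{RemarkTrace} applied to an affine cover of $V$, there is $e_0$ such that multiplication by $c$ followed by the trace is a surjection $F^{e_0}_*(\omega_V\otimes L^{-b})\to\omega_V$. Twist it by $L^{p^ea}$. By Serre vanishing, for $e\gg0$ the induced map
\[
H^0(V,\omega_V\otimes L^{p^{e+e_0}a-b})\to H^0(V,\omega_V\otimes L^{p^ea})
\]
is surjective, and $p^{e+e_0}a-b\geq\one$. By Lemma~\ref{LemmaTrace}, the target surjects onto $[\omega_R]_a$. Hence $[\omega_R]_a\subseteq T^e(F^e_*(c\,\omega_R))$ for all $e\gg0$. Since $\omega_R$ is finitely generated, $T^e(F^e_*(c\,\omega_R))=\omega_R$ for $e\gg0$, and $R$ is F-rational by Remark~\ref{RemarkTrace}.
\end{proof}

A projective variety is \emph{globally F-regular} if the section ring of some ample line bundle is strongly F-regular \cite{Smith00}.

\begin{corollary}\label{CorDivisor}
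Every multiplicity-free subvariety $V\subseteq G/P$ of codimension one is globally F-regular.
\end{corollary}

\begin{proof}
Let $L_1,\ldots,L_r$ be the basis of $\operatorname{Pic}(G/P)$ given by the fundamental weights. These are globally generated, $L^\one$ is ample, and $H^0(G/P,L^a)=0$ unless $a\geq0$. Let $A=\bigoplus_{a\geq0}H^0(G/P,L^a)$. We have $\omega_{G/P}=L^{-b}$ with $b\geq\one$, so Theorem~\ref{ThmCone} applied to $G/P$ shows that $A$ is Cohen--Macaulay with $\omega_A=A(-b)$. Thus $A$ is Gorenstein.

Let $f\in A$ be an equation of $V$. By Theorem~\ref{ThmBrion}(1), the ring $R$ of Theorem~\ref{ThmCone} is $A/fA$. It is Gorenstein and F-rational, hence strongly F-regular \cite[Corollary 4.7 \& Theorem 5.5]{HH94}. The section ring of $L^\one$ on $V$ is a direct summand of $R$, so it is strongly F-regular as well \cite[Theorem 3.1]{HH89}.
\end{proof}

Finally, we show that Corollary~\ref{CorDivisor} fails in codimension two, even locally.

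\begin{theorem}\label{ThmExample}
Let $S=K[x_{ij}\mid1\leq i,j\leq3]$, and set
\[
a_i=x_{i1}x_{i2}x_{i3},\qquad b_i=x_{i1}x_{i2}+x_{i1}x_{i3}+x_{i2}x_{i3}.
\]
The ideal $I=(a_ib_k-a_kb_i\mid i<k)$ is a prime of height two, and the closure of $\Spec S/I$ in $(\PP^1)^9$ is multiplicity-free. The ring $S/I$ is F-rational, but it is not F-pure.
\end{theorem}

\begin{proof}
The forms $a_i$ and $b_i$ are coprime, and different values of $i$ involve disjoint variables. So the six forms are a regular sequence, and $S$ is free over the polynomial ring $A=K[a_1,a_2,a_3,b_1,b_2,b_3]$. We have $I=JS$, where $J\subseteq A$ is the prime ideal of $2\times2$ minors. By flatness $a_1a_2a_3$, which is the product of all the variables, is a nonzerodivisor on $S/I$.

After inverting the variables, let $y_{ij}=x_{ij}^{-1}$. Then $b_i/a_i=\sum_jy_{ij}$, so $I$ defines the intersection of the torus with the linear space
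\[
\textstyle\sum_jy_{1j}=\sum_jy_{2j}=\sum_jy_{3j}.
\]
Hence $I$ is a prime of height two. A generically finite, dominant coordinate projection of a linear space has degree one, so the closure is multiplicity-free. In particular, $S/I$ is F-rational.

Let $\m=(x_{ij})$. By Fedder's criterion \cite{Fedder}, it remains to show that $I^{[p]}:_SI\subseteq\m^{[p]}$. By flatness, $I^{[p]}:_SI=(J^{[p]}:_AJ)S$. Give $a_i$ the bidegree $(1,0)$ and $b_i$ the bidegree $(0,1)$. Let $g\in J^{[p]}:_AJ$ be of bidegree $(\alpha,\beta)$, with $g\notin J^{[p]}$. Since $J^{[p]}$ is $J$-primary, $g\notin J^{[p]}A_{a_1}$. The ideal $JA_{a_1}$ is generated by the regular sequence $\Delta_2,\Delta_3$, where $\Delta_k=a_1b_k-a_kb_1$. By \cite[Proposition 2.1]{Fedder},
\[
g\in J^{[p]}A_{a_1}+(\Delta_2\Delta_3)^{p-1}A_{a_1}.
\]
The ring $A_{a_1}$ is nonnegatively graded in the second degree, so $\beta\geq2(p-1)$. By symmetry, $\alpha\geq2(p-1)$. The degree of $g$ in $S$ is therefore
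\[
3\alpha+2\beta\geq10(p-1)>9(p-1).
\]
As $S$ has nine variables, $g\in\m^{[p]}$. Since also $J^{[p]}S\subseteq\m^{[p]}$, the proof is complete.
\end{proof}

\end{document}
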